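\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts, enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\newcommand\pc{\pi_{\Lambda}}
\newcommand\pa{\pi_{\Lambda}^{\operatorname{pal}}}
\newcommand\cp{{\mathcal{P}}}
\newcommand\cc{{\mathcal{C}}}
\newcommand\ca{{\mathcal{A}}}
\newcommand\ck{{\mathcal{K}}}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Prob{\operatorname{Prob}}

\title{The Tur\'an density of large cliques in hypergraphs\\ with quasirandom links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the density which forces $K_t^{(3)}$ in a $3$-graph with quasirandom links, or more generally in a cherry-dense $3$-graph, is $1-\Theta\big(\frac{\log\log t}{\log t}\big)$. Thus the bound of Reiher, R\"odl and Schacht, which is exact for $t=4,8,16$, has the wrong order of magnitude for large cliques. The main step is a proof that palettes determine the cherry Tur\'an density of every $3$-graph.
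\end{abstract}

\section{Introduction}

The Tur\'an density of a $3$-uniform hypergraph (or $3$-graph) $F$ is the largest edge density that arbitrarily large $F$-free $3$-graphs can have. Tur\'an asked in 1941 for its value when $F$ is the clique $K_t^{(3)}$, and the question is still open for every $t\ge 4$.

Erd\H{o}s and S\'os~\cite{ErdS82} proposed a variant, the \emph{uniform Tur\'an density}, in which the host hypergraph has to be dense on every large set of vertices. Here there has been much more progress. The uniform Tur\'an density of $K_4^{(3)-}$ is $1/4$~\cite{GleKV16,ReiRS18a}. Lamaison~\cite{Lam24} reduced the general problem to a problem on finite objects called palettes, and Lamaison and Wu~\cite{LamW24} used this reduction to settle the case of large stars. Recently Buci\'c~\cite{Buc26} and Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KKLLSW26} showed that the uniform Tur\'an density of $K_4^{(3)}$ is $1/2$.

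Reiher, R\"odl and Schacht placed this problem in a hierarchy of three density conditions (see the survey~\cite{Rei20}, and~\cite{LinMZ26} for recent work). This paper is about large cliques under the strongest of the three.

\begin{definition}
A $3$-graph $H=(V,E)$ is \emph{$(d,\eta,\Lambda)$-dense} if for all $P,Q\subseteq V^2$ the set
\[K(P,Q)=\{(u,v,w):(u,v)\in P,\ (u,w)\in Q\}\]
contains at least $d|K(P,Q)|-\eta|V|^3$ triples with $uvw\in E$. The \emph{cherry Tur\'an density} $\pc(F)$ is the supremum of all $d\in[0,1]$ such that for every $\eta>0$ there are arbitrarily large $F$-free $(d,\eta,\Lambda)$-dense $3$-graphs.
\end{definition}

The condition says that in the link of almost every vertex, any two large sets span density at least $d-o(1)$. In particular, it holds if all links are quasirandom graphs of density at least $d$. Reiher, R\"odl and Schacht~\cite{ReiRS18b} proved that
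\begin{equation}\label{eq:rrs}
\pc\big(K_{2^r}^{(3)}\big)\le \frac{r-2}{r-1}\qquad\text{for all }r\ge2,
\end{equation}
and that equality holds for $r=2,3,4$. More precisely, $\pc(K_t^{(3)})$ equals $0$ for $t=4$, $1/2$ for $6\le t\le 8$, and $2/3$ for $11\le t\le16$. Berger, Piga, Reiher, R\"odl and Schacht~\cite{BPRRS} added the value $\pc(K_5^{(3)})=1/3$. For large $t$, \eqref{eq:rrs} and a construction from the multicolor Ramsey problem for triangles give
\[\frac{1}{\log_2 t}\le 1-\pc\big(K_t^{(3)}\big)\le (1+o(1))\frac{\log\log t}{\log t}.\]

We determine the order of magnitude. In spite of the evidence from small cases, it is the right-hand side that is correct. Let $\chi(F)$ be the least number of parts in a partition of $V(F)$ with no edge inside a part.

\begin{theorem}\label{thm:main}
As $t\to\infty$,
\[\left(\frac1{12}-o(1)\right)\frac{\log\log t}{\log t}\le 1-\pc\big(K_t^{(3)}\big)\le (1+o(1))\frac{\log\log t}{\log t}.\]
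The first inequality remains true if $K_t^{(3)}$ is replaced by any $3$-graph $F$ with $\chi(F)\le t$.
\end{theorem}

In other words, the largest clique forced by density $1-1/q$ has $q^{\Theta(q)}$ vertices, whereas \eqref{eq:rrs} gives about $2^q$. The construction that we use has quasirandom links, so the same answer holds for that smaller class of hosts.

Theorem~\ref{thm:main} can be viewed as a density version of the recent theorem of OpenAI~\cite{OAI26} that the $k$-color Ramsey number of the triangle is $R_k(3)=k^{\Theta(k)}$. It implies that theorem, and the coloring from~\cite{OAI26} is one of our ingredients. To bring this coloring into an arbitrary dense host we use palettes, which go back to R\"odl~\cite{Rod86} and were formalized in~\cite{Rei20}.

\begin{definition}
A \emph{palette} $\cp=(\cc,\ca)$ consists of a finite nonempty set $\cc$ of \emph{colors} and a set $\ca\subseteq\cc^3$ of \emph{admissible} triples. Its \emph{codegree} $\delta(\cp)$ is the largest $d$ with the following property: whenever two of the three entries of a triple are prescribed (possibly with the same color), at least $d|\cc|$ choices of the remaining entry make the triple admissible.

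A $3$-graph $F$ \emph{admits} $\cp$ if, for some linear order $\prec$ on $V(F)$ and some $\varphi:\binom{V(F)}2\to\cc$, every edge $uvw$ with $u\prec v\prec w$ satisfies $(\varphi(uv),\varphi(uw),\varphi(vw))\in\ca$. We set
\[\pa(F):=\sup\{\delta(\cp): F\text{ does not admit }\cp\}.\]
\end{definition}

Our second result is the analogue for $\pc$ of Lamaison's theorem~\cite{Lam24}. To our knowledge it was not known before, and most of the work goes into its proof.

\begin{theorem}\label{thm:palette}
$\pc(F)=\pa(F)$ for every $3$-graph $F$ with at least one edge.
\end{theorem}

Theorem~\ref{thm:palette} also improves the upper bound in the two smallest open cases, $t=9$ and $t=10$, from $2/3$ to $3/5$ (see Corollary~\ref{cor:double}).

\paragraph{Idea.} A palette of codegree $1-1/q$ contains $k\approx\sqrt q$ colors on which every non-constant triple is admissible. On these colors we can place any $k$-coloring without monochromatic triangles, and hence a clique of order $k^{\Omega(k)}$. When the vertices of this clique are blown up, only a $2k/q$ fraction of the colors becomes unusable inside the parts. So the step can be repeated about $q/2k$ times, which gives $q^{\Omega(q)}$ vertices.

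This argument needs the triples $(a,a,b)$ and $(b,b,a)$ at the same time, so the colors cannot be chosen one after another as in the proof of \eqref{eq:rrs}. Such triples are also the difficulty in Theorem~\ref{thm:palette}. A limit argument produces a palette on a probability space (Lemma~\ref{lem:limit}), but there the triples with a repeated color may form a null set, about which nothing is known. We rebuild this diagonal, with the right codegree, from weak limits of the neighborhoods of nearby pairs (Lemma~\ref{lem:finite}).

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. For a compact metric space $X$, we denote by $\Prob(X)$ the set of Borel probability measures on $X$ with the topology of weak convergence. This space is again compact and metrizable.

\section{Proof of Theorem~\ref{thm:main}}

In this section we assume Theorem~\ref{thm:palette}, so that we only have to estimate $\pa$.

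We begin with the construction, which is of a standard Ramsey type (compare~\cite{ReiRS18b}). Let $q$ be the largest odd integer with $3\cdot q!\le t$, so $q=(1+o(1))\log t/\log\log t$. Take
\[\cc=\mathbb Z/q\mathbb Z,\qquad \ca=\{(x,y,z): x+z\ne 2y\}.\]
Any two entries have exactly $q-1$ admissible completions, so the codegree is $1-1/q$. Since $R_q(3)\le 3\cdot q!$~\cite{GreG55}, every coloring of the pairs of a $t$-set with $q$ colors has a monochromatic triangle. No triple $(x,x,x)$ is admissible, and therefore $K_t^{(3)}$ does not admit this palette. This proves the second inequality of Theorem~\ref{thm:main}.

For the first inequality, we show that colorings without monochromatic triangles can be transferred to every palette of large codegree.

\begin{lemma}\label{lem:transfer}
Suppose that the edges of the graph $K_R$ can be colored with $k\ge1$ colors without a monochromatic triangle. Let $j\ge0$ be an integer and $q=8k^2+2kj$. Then every $3$-graph $F$ with $\chi(F)\le R^j$ admits every palette of codegree at least $1-1/q$.
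\end{lemma}

\begin{proof}
Let $\gamma:\binom{[R]}2\to[k]$ be the coloring and let $\cp=(\cc,\ca)$ be the palette. For $S\subseteq\cc$ put $\|S\|=q|S|/|\cc|$. Then $\|\cc\|=q$, and for any two prescribed entries the set $B$ of inadmissible completions has $\|B\|\le1$.

\begin{claim}\label{cla:free}
If $\|S\|\ge 8k^2$, then there is a map $\psi:[k]\to S$ such that $(\psi(a),\psi(b),\psi(c))\in\ca$ whenever $a,b,c$ are not all equal.
\end{claim}

\begin{proof}
Choose $\psi(1),\dots,\psi(2k)\in S$ uniformly and independently. In a non-constant triple $(a,b,c)\in[2k]^3$ some index occurs exactly once. Exposing its image last, we see that $(\psi(a),\psi(b),\psi(c))\notin\ca$ with probability at most $1/\|S\|$. Hence for some choice at most $8k^3/\|S\|\le k$ non-constant triples fail. Delete one index from each of them, and relabel $k$ of the remaining indices.
\end{proof}

We prove by induction on $i$ that if $\|S\|\ge 8k^2+2ki$ and $\chi(F)\le R^i$, then $F$ admits $\cp$ using only colors from $S$. The lemma is the case $i=j$, $S=\cc$. For $i=0$ the $3$-graph $F$ has no edges and $S$ is nonempty, so there is nothing to prove.

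Let $i\ge1$. Split $V(F)$ into sets $V_1,\dots,V_R$ with $\chi(F[V_r])\le R^{i-1}$ for all $r$. Take $\psi$ from Claim~\ref{cla:free}, and let
\[S'=\{z\in S:\ (z,\psi(a),\psi(a))\in\ca\text{ and }(\psi(a),\psi(a),z)\in\ca\text{ for all }a\in[k]\}.\]
Then $\|S'\|\ge\|S\|-2k$, so by induction each $F[V_r]$ admits $\cp$ with colors from $S'$. Keep these orders and colorings, put $V_1\prec\dots\prec V_R$, and give all pairs between $V_r$ and $V_{r'}$ the color $\psi(\gamma(rr'))$. For an edge $u\prec v\prec w$ that is not inside one part, there are three possibilities.
\begin{itemize}
\item The vertices lie in three parts. The triple of colors is admissible by Claim~\ref{cla:free}, because $\gamma$ has no monochromatic triangle.
\item $u$ and $v$ lie in the same part. The triple has the form $(z,\psi(a),\psi(a))$ with $z\in S'$.
\item $v$ and $w$ lie in the same part. The triple has the form $(\psi(a),\psi(a),z)$ with $z\in S'$.
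\end{itemize}
In the last two cases the triple is admissible by the definition of $S'$.
\end{proof}

We apply Lemma~\ref{lem:transfer} to the following coloring. Both the statement and the construction are due to OpenAI~\cite{OAI26}, and the first step comes from the work of Alon, Ben-Eliezer, Shangguan and Tamo~\cite{ABST20} on hat guessing. We include a proof to keep the paper self-contained.

\begin{lemma}[\cite{OAI26}]\label{lem:ramsey}
For every integer $h\ge2$ there are integers $k$ and $R$ such that $K_R$ has a $k$-edge-coloring without monochromatic triangles, where $k=\Theta(h^3\log^3h)$ and $\log R\ge(1-o(1))k\log h$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Set $m=\lceil 2h\log h\rceil$, $s=m^2+1$, $\ell=s\lceil\log h\rceil$ and $k=h\ell$. We first find maps $f,g:[h]^s\to[h]^s$ such that
\begin{equation}\label{eq:cover}
\text{for all }x,y\in[h]^s\text{ there is }i\in[s]\text{ with }x_i=f(y)_i\text{ or }y_i=g(x)_i.
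\end{equation}
Assign to each $z\in[h]^m$ an independent uniformly random word $M(z)\in[h]^s$. Given $m$ distinct words $z$ and a coordinate $i$, the symbols $M(z)_i$ fail to cover $[h]$ with probability at most $h(1-1/h)^m\le1/h$. As $h^{m^2}h^{-s}<1$, we can fix $M$ so that for any $m$ distinct words there is a coordinate in which their images cover $[h]$. Consequently, for each $y\in[h]^s$ there are fewer than $m$ words $z$ such that $M(z)$ differs from $y$ in every coordinate. List them as $z^1,\dots,z^r$, and choose $f(y)$ with $f(y)_i=z^i_i$ for $i\le r$. Put $g(x)=M(x_1,\dots,x_m)$. If $g(x)$ differs from $y$ everywhere, then $(x_1,\dots,x_m)=z^i$ for some $i$, and $x_i=f(y)_i$. This proves \eqref{eq:cover}.

For $j=1,\dots,h$ we now color a complete graph with $j\ell$ colors and no monochromatic triangle. For each color $a$ we also keep a labeling $\lambda_a$ of the vertices by $[j]$, in which the two ends of any edge of color $a$ get different labels. For $j=1$ we take a single vertex.

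Let $j\ge2$, and use $[\ell]\times[j]$ as the set of colors. A greedy choice gives at least $j^{\ell-s}2^{-\ell}$ words in $[j]^\ell$ with pairwise Hamming distance at least $s$. Regard each word as a set $P$ of $\ell$ colors, so that $|P\setminus Q|\ge s$ for distinct words $P,Q$. For each $P$ take a block $V_P$ carrying a copy of the previous coloring and labelings, written in the $(j-1)\ell$ colors outside $P$. For $a\in P$, set $\lambda_a=j$ on $V_P$.

For each pair of blocks $V_P,V_Q$, fix distinct colors $a_1,\dots,a_s\in Q\setminus P$ and $b_1,\dots,b_s\in P\setminus Q$. Given $u\in V_P$ and $v\in V_Q$, let $x=(\lambda_{a_i}(u))_{i\le s}$ and $y=(\lambda_{b_i}(v))_{i\le s}$. By \eqref{eq:cover}, we can give $uv$ either a color $a_i$ with $x_i=f(y)_i$ or a color $b_i$ with $y_i=g(x)_i$.

An edge of color $a$ between two blocks has exactly one end with $\lambda_a=j$. So the labelings have the required property, and no monochromatic triangle meets three blocks. Suppose next that $u,u'$ lie in one block, $v$ lies in another, and both $uv$ and $u'v$ have color $a$. Then $\lambda_a(u)=\lambda_a(u')$, since either both labels are $j$, or both are determined by $v$ through $f$ or $g$. Hence $uu'$ does not have color $a$.

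After the last step the number of vertices is $R\ge (h!)^{\ell-s}2^{-\ell h}$. Since $s=o(\ell)$, this gives $\log R\ge(1-o(1))h\ell\log h$.
\end{proof}

Now let $t$ be large and $\chi(F)\le t$. Apply Lemma~\ref{lem:ramsey} with $h=\lfloor(\log t)^{1/6}/(\log\log t)^2\rfloor$. Then
\[k^2=o\left(\frac{\log t}{\log\log t}\right)\qquad\text{and}\qquad \log R\ge\left(\frac16-o(1)\right)k\log\log t.\]
By Theorem~\ref{thm:palette} and Lemma~\ref{lem:transfer} with $j=\lceil\log t/\log R\rceil$, we have $\pc(F)\le1-1/q$, where
\[q\le 8k^2+2k+\frac{2k\log t}{\log R}\le(12+o(1))\frac{\log t}{\log\log t}.\]
This proves Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:palette}}

The inequality $\pc(F)\ge\pa(F)$ is well known~\cite{ReiRS18b,Rei20}, and we recall the argument. Suppose that $F$ does not admit $\cp$. Color the pairs of $[n]$ uniformly and independently, and let $H$ consist of the triples $u<v<w$ for which the colors of $uv,uw,vw$ form an admissible triple. Then $H$ is $F$-free. Once the colors at a vertex $u$ are exposed, the pairs $vw$ belong to the link of $u$ independently, each with probability at least $\delta(\cp)$. Apply Hoeffding's inequality and a union bound over the $n4^n$ choices of $u$ and $X,Y\subseteq[n]$. With high probability, for all these choices at least $\delta(\cp)|X||Y|-\eta n^2$ pairs in $X\times Y$ lie in the link of $u$. Summing over $u$ shows that $H$ is $(\delta(\cp),\eta,\Lambda)$-dense. For the palette at the start of Section~2 all the probabilities equal $1-1/q$, so in that case the links are quasirandom.

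For the other inequality we start from the standard output of the hypergraph regularity method.

\begin{definition}
A \emph{reduced hypergraph} on a finite set $I\subseteq\mathbb N$ of indices consists of finite nonempty sets $P^{ij}$ for $i<j$ in $I$, and sets $E^{ijk}\subseteq P^{ij}\times P^{ik}\times P^{jk}$ for $i<j<k$ in $I$. It is \emph{$d$-dense} if, for all $i<j<k$, any choice of elements from two of $P^{ij},P^{ik},P^{jk}$ is completed to a member of $E^{ijk}$ by at least a $d$ fraction of the third set. It \emph{contains} $F$ if we can identify $V(F)$ with a subset of $I$ and choose $p^{ij}\in P^{ij}$ so that $(p^{ij},p^{ik},p^{jk})\in E^{ijk}$ for every edge $i<j<k$ of $F$.
\end{definition}

\begin{theorem}[{see \cite[Theorem 3.3]{Rei20}}]\label{thm:reduced}
If $0\le d<\pc(F)$, then there are $d$-dense reduced hypergraphs with arbitrarily many indices that do not contain $F$.
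\end{theorem}

We pass from reduced hypergraphs to palettes through an infinite object. Let $\Omega$ be a compact metric space and $\mu\in\Prob(\Omega)$. For a Borel function $U:\Omega^3\to[0,1]$ and an order $\prec$ on $V(F)$, let
\[p_\prec(F,U)=\E\prod_{\substack{uvw\in E(F)\\ u\prec v\prec w}}U(x_{uv},x_{uw},x_{vw}),\]
where the points $x_{uv}$ are independent with law $\mu$.

\begin{definition}
A \emph{measurable palette} is a triple $(\Omega,\mu,A)$ with $\Omega,\mu$ as above and $A\subseteq\Omega^3$ Borel. It is \emph{$d$-dense} if, for each of the three coordinates and $\mu^2$-almost every value of the other two, the corresponding section of $A$ has measure at least $d$. It is \emph{$F$-free} if $p_\prec(F,1_A)=0$ for every order $\prec$.
\end{definition}

Theorem~\ref{thm:palette} follows at once from Lemmas~\ref{lem:limit} and~\ref{lem:finite} below.

\begin{lemma}\label{lem:limit}
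If $0\le d<\pc(F)$, then there is a $d$-dense $F$-free measurable palette.
\end{lemma}

\begin{proof}
We use the weak regularity lemma of Frieze and Kannan~\cite{FriK99} in the following form. Let $\Xi=\prod_{s\ge1}\{0,1\}^{s^2}$, and call the $s$-th factor the $s$-th \emph{digit}. Let $X_1,X_2,X_3$ be finite sets with the uniform measures and let $B\subseteq X_1\times X_2\times X_3$. Then there are maps $\xi_r:X_r\to\Xi$ such that for every $s$, the conditional expectation $B_s$ of $1_B$ given the first $s$ digits of $\xi_1,\xi_2,\xi_3$ satisfies
\begin{equation}\label{eq:weak}
\big|\E\big[(1_B-B_s)\cdot (f_1\otimes f_2\otimes f_3)\big]\big|\le 1/s\qquad\text{for all }f_r:X_r\to[0,1].
\end{equation}
Indeed, start from the partitions given by the first $s-1$ digits. If \eqref{eq:weak} fails for the current partitions, then it fails for the indicators of three sets, and refining by these sets increases the mean square of the conditional expectation by more than $1/s^2$. This happens fewer than $s^2$ times, and the $s$-th digit records the sets that were used.

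Take a reduced hypergraph from Theorem~\ref{thm:reduced} and apply this to each $E^{ijk}$ separately. We get maps
\[\xi^{ij}_k:P^{ij}\to\Xi,\qquad \xi^{ik}_j:P^{ik}\to\Xi,\qquad \xi^{jk}_i:P^{jk}\to\Xi.\]
We write the $s$-th conditional expectation as $W_s^{ijk}(\xi^{ij}_k,\xi^{ik}_j,\xi^{jk}_i)$, where $W^{ijk}_s:\Xi^3\to[0,1]$ depends only on the first $s$ digits of its arguments.

The \emph{profile} of a set $J$ of $r\ge 3$ indices consists of the following data, indexed according to the order of $J$:
\begin{itemize}
\item for all $i<j<k$ in $J$, the sequence $(W_s^{ijk})_{s\ge1}$;
\item for all $i<j$ in $J$, the joint law of $(\xi^{ij}_k(p))_{k\in J\setminus\{i,j\}}$ for a uniformly random $p\in P^{ij}$.
\end{itemize}
The profile is a point of a compact metric space that depends only on $r$. Such a space is covered by finitely many sets of diameter at most $1/n$. So by Ramsey's theorem, for every $n$ there is a $d$-dense reduced hypergraph on $n$ indices, not containing $F$, in which any two index sets of the same size have profiles at distance at most $1/n$. Pass to a subsequence along which, for each $r$, the profiles of the $r$-sets converge to a common limit.

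In the limit we obtain functions $W_s:\Xi^3\to[0,1]$. For all $a,b,c\ge0$ we also obtain a law $\nu_{a,b,c}$ on $\Xi^a\times\Xi^b\times\Xi^c$. It is the limiting joint law of the $\xi^{ij}_k$ for $a$ indices $k>j$, $b$ indices $i<k<j$ and $c$ indices $k<i$, each group being listed in increasing order. Note that in these three groups the pair $ij$ is respectively the first, second and third pair of the triple $\{i,j,k\}$.

Let $\Omega=\Prob(\Xi^3)$, and denote the three marginals of $x\in\Omega$ by $x^{(1)},x^{(2)},x^{(3)}$.

\begin{claim}\label{cla:definetti}
There is $\mu\in\Prob(\Omega)$ such that for all $a,b,c$,
\[\nu_{a,b,c}=\int (x^{(1)})^{\otimes a}\otimes(x^{(2)})^{\otimes b}\otimes(x^{(3)})^{\otimes c}\,d\mu(x).\]
\end{claim}

\begin{proof}
All index sets of the same size have the same limiting profile. Hence deleting any one coordinate of the first group turns $\nu_{a,b,c}$ into $\nu_{a-1,b,c}$, and likewise for the other two groups. By Kolmogorov's extension theorem, the laws $\nu_{a,b,c}$ are the joint laws of the initial segments of three infinite random sequences $(\alpha_l),(\beta_l),(\gamma_l)$. Their joint law does not change when we pass to a subsequence in any one of them.

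In particular, the sequence of triples $(\alpha_l,\beta_l,\gamma_l)$ has the same law as each of its subsequences. By the theorem of de Finetti and Ryll-Nardzewski~\cite[Theorem 1.1]{Kal05}, such a sequence is a mixture of i.i.d.\ sequences. That is, for some $\mu\in\Prob(\Omega)$ it can be generated by choosing $x$ with law $\mu$, and then choosing the triples independently with law $x$. The claim follows by considering $\alpha_1,\dots,\alpha_a$, then $\beta_{a+1},\dots,\beta_{a+b}$, and then $\gamma_{a+b+1},\dots,\gamma_{a+b+c}$.
\end{proof}

Let $\nu_r=\int x^{(r)}d\mu(x)$ and $\nu=\nu_1\otimes\nu_2\otimes\nu_3$. If $D_1,D_2,D_3\subseteq\Xi$ depend only on the first $s$ digits, then
\[\int_{D_1\times D_2\times D_3}(W_{s+1}-W_s)\,d\nu=0\qquad\text{and}\qquad\int_{D_1\times D_2\times\Xi}W_s\,d\nu\ge d\,\nu_1(D_1)\nu_2(D_2),\]
because the corresponding relations hold in each reduced hypergraph and involve finitely many convergent quantities. By the first relation $(W_s)$ is a bounded martingale, so it converges in $L^1(\nu)$ to a Borel function $W:\Xi^3\to[0,1]$. By the second,
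\begin{equation}\label{eq:codeg}
\int W(\alpha,\beta,\gamma)\,d\nu_3(\gamma)\ge d\qquad\text{for $\nu_1\otimes\nu_2$-almost all }(\alpha,\beta).
\end{equation}

For a Borel function $U:\Xi^3\to[0,1]$, define $\widehat U:\Omega^3\to[0,1]$ by
\[\widehat U(x,y,z)=\int U\,d\big(x^{(1)}\otimes y^{(2)}\otimes z^{(3)}\big).\]
We show that $(\Omega,\mu,A)$ with $A=\{\widehat W>0\}$ has the required properties. A $\nu_1\otimes\nu_2$-null set is $x^{(1)}\otimes y^{(2)}$-null for $\mu^2$-almost all $(x,y)$. So \eqref{eq:codeg} gives
\[\mu\{z:(x,y,z)\in A\}\ge\int\widehat W(x,y,z)\,d\mu(z)\ge d\]
for almost all $(x,y)$. The other two coordinates are treated in the same way, so the palette is $d$-dense.

Finally, fix an order $\prec$. In one of our reduced hypergraphs, identify $V(F)$ with a set of indices in this order, and choose $p^{ij}\in P^{ij}$ uniformly and independently. The product of $1_{E^{ijk}}(p^{ij},p^{ik},p^{jk})$ over the edges of $F$ is always zero. Replace its factors one at a time by $W^{ijk}_s(\xi^{ij}_k(p^{ij}),\xi^{ik}_j(p^{ik}),\xi^{jk}_i(p^{jk}))$. Two edges of $F$ share at most one pair. So once all variables other than $p^{ij},p^{ik},p^{jk}$ are fixed, the product of the other factors has the form $f_1\otimes f_2\otimes f_3$. By \eqref{eq:weak}, each replacement changes the expectation by at most $1/s$, and the final expectation is at most $e(F)/s$.

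This final expectation is a continuous function of the profile of $V(F)$. Each label $\xi^{ij}_k$ occurs in at most one factor, so by Claim~\ref{cla:definetti} its limit is $p_\prec(F,\widehat W_s)$. Hence $p_\prec(F,\widehat W_s)\le e(F)/s$. Since $\|\widehat W_s-\widehat W\|_{L^1(\mu^3)}\le\|W_s-W\|_{L^1(\nu)}\to0$, we get $p_\prec(F,\widehat W)=0$, and thus $p_\prec(F,1_A)=0$.
\end{proof}

It remains to make the palette finite. A random sample of colors has the right codegree on pairs of distinct colors, so the task is to decide which triples with a repeated color are admissible. Diagonals are also the obstacle in the repair theorems of Austin and Tao~\cite{AusT10}, where they are filled in using Ramsey's theorem. That would give no control on the codegree, and we use weak limits instead.

\begin{lemma}\label{lem:finite}
Let $(\Omega,\mu,A)$ be a $d$-dense $F$-free measurable palette, and let $\varepsilon>0$. Then there is a palette $\cp$ with $\delta(\cp)\ge d-\varepsilon$ which $F$ does not admit.
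\end{lemma}

\begin{proof}
Fix a nested sequence of finite Borel partitions of $\Omega$, where the parts of the $s$-th partition have diameter at most $1/s$. An \emph{$s$-clone} of $x$ is a random point $x'$ whose law is $\mu$ conditioned on the part of the $s$-th partition containing $x$. If $x$ has law $\mu$, then so does $x'$, and the law of $(x,x')$ is absolutely continuous with respect to $\mu^2$. Moreover, let $y$ be a random point of a compact metric space $Y$, independent of $(x,x')$, and let $B\subseteq\Omega\times Y$ be Borel. Approximating $1_B$ in $L^1$ by continuous functions, we see that
\begin{equation}\label{eq:cont}
\Prb\big(1_B(x,y)\ne1_B(x',y)\big)\to0\qquad\text{as }s\to\infty.
\end{equation}

Let $T=\{0,1\}^3$. We record how a point $z$ completes $x$ and $x'$ by the vector
\[\tau(x,x',z)=\big(1_A(x',x,z),\ 1_A(x',z,x),\ 1_A(z,x',x)\big)\in T.\]
Let $\ck$ be the set of all tuples $\kappa=(\kappa_\sigma)_{\sigma\in T}$ of nonnegative functions in $L^2(\mu)$ with sum $1$. With the weak topology, $\ck$ is compact and metrizable. To evaluate $\kappa_\sigma$ at a point $z$, we take the upper limit of its averages over the parts containing $z$ (with average $0$ on null parts). By martingale convergence this is a representative of $\kappa_\sigma$, and it is jointly Borel in $(\kappa,z)$.

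A pair $(x,x')$ defines an element $\kappa^{x,x'}\in\ck$, where $\kappa^{x,x'}_\sigma$ is the indicator of $\{z:\tau(x,x',z)=\sigma\}$. Let $x$ have law $\mu$ and let $x'$ be an $s$-clone of $x$. From now on we restrict $s$ to a subsequence along which the law of $(x,\kappa^{x,x'})$ converges to some $\theta\in\Prob(\Omega\times\ck)$. The first marginal of $\theta$ is $\mu$. Since the measurable palette is $d$-dense, $\kappa=\kappa^{x,x'}$ almost surely satisfies
\begin{equation}\label{eq:diag}
\sum_{\sigma:\,\sigma_r=1}\int\kappa_\sigma\,d\mu\ge d\qquad\text{for }r=1,2,3.
\end{equation}
This is a closed condition on $\kappa$, so it also holds $\theta$-almost surely.

\begin{claim}\label{cla:weak}
Let $h:\Omega^{N+1}\to\mathbb R$ be bounded and Borel, and let $\sigma^1,\dots,\sigma^N\in T$. Let $z=(z_1,\dots,z_N)$ have law $\mu^N$ and be independent of $(x,x')$. Then, as $s\to\infty$,
\[\E\Big[h(x,z)\prod_{i=1}^N1_{\{\tau(x,x',z_i)=\sigma^i\}}\Big]\to\iint h(x,z)\prod_{i=1}^N\kappa_{\sigma^i}(z_i)\,d\mu^N(z)\,d\theta(x,\kappa).\]
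\end{claim}

\begin{proof}
Suppose first that $h=h_0(x)h_1(z_1)\cdots h_N(z_N)$ with continuous factors. The two sides are then the integrals of the continuous function $(x,\kappa)\mapsto h_0(x)\prod_i\int h_i\kappa_{\sigma^i}\,d\mu$ with respect to the law of $(x,\kappa^{x,x'})$ and to $\theta$, so the claim holds. Such products span a dense subspace of $L^1(\mu^{N+1})$. Both sides are linear in $h$ and at most $\|h\|_{L^1}$ in absolute value, so the general case follows.
\end{proof}

We now define a random palette on the color set $[m]$. Choose $(x_1,\kappa^1),\dots,(x_m,\kappa^m)$ independently with law $\theta$. Then, independently for all ordered pairs $a\ne b$, choose $\sigma(a,b)\in T$, taking the value $\sigma$ with probability $\kappa^a_\sigma(x_b)$. The admissible triples are as follows:
\begin{itemize}
\item for distinct $a,b,c$, the triple $(a,b,c)$ is admissible if $(x_a,x_b,x_c)\in A$;
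\item for $a\ne b$, the triples $(a,a,b)$, $(a,b,a)$ and $(b,a,a)$ are admissible if, respectively, the first, second and third coordinate of $\sigma(a,b)$ is $1$;
\item no triple $(a,a,a)$ is admissible.
\end{itemize}
Prescribe two entries $a,b$, and condition on $(x_a,\kappa^a)$ and $(x_b,\kappa^b)$. Almost surely, the colors outside $\{a,b\}$ are then admissible completions independently, each with probability at least $d$. For $a\ne b$ this is the $d$-density of $A$, and for $a=b$ it is \eqref{eq:diag}. By Hoeffding's inequality and a union bound over the $3m^2$ ways to prescribe two entries, for large $m$ the codegree is at least $d-\varepsilon$ with positive probability.

There are finitely many possible outcomes for the palette together with the function $\sigma(\cdot,\cdot)$. Fix an outcome $\cp=([m],\ca)$, $\sigma(\cdot,\cdot)$ which has positive probability and satisfies $\delta(\cp)\ge d-\varepsilon$. Suppose, for a contradiction, that $F$ admits $\cp$, with an order $\prec$ and a coloring $\varphi$.

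List the pairs of $V(F)$ in lexicographic order as $e_1,\dots,e_L$. For $0\le l\le L$, consider the ordered list of variables
\[y_1,\dots,y_l,\ x_1,\dots,x_m,\]
where $y_i$ is given the color $\varphi(e_i)$ and $x_a$ is given the color $a$. Let $G_l\subseteq\Omega^l\times(\Omega\times\ck)^m$ be the set of values of $y_1,\dots,y_l,(x_1,\kappa^1),\dots,(x_m,\kappa^m)$ for which the following hold.
\begin{enumerate}[(i)]
\item Let $(p_1,p_2,p_3)$ be a triple of different variables whose triple of colors is in $\ca$, and in which variables of equal color appear in the order of the list. Then $(p_1,p_2,p_3)\in A$.
\item If $a\neq b$ and $p$ is a variable of color $b$, then $\kappa^a_{\sigma(a,b)}(p)>0$.
\end{enumerate}

\begin{claim}\label{cla:clone}
For every $0\le l\le L$, the set $G_l$ has positive measure under $\mu^l\otimes\theta^m$.
\end{claim}

\begin{proof}
For $l=0$ this holds because the outcome that we fixed has positive probability. Suppose that it holds for some $l<L$, and let $a=\varphi(e_{l+1})$. Choose the old variables and $\kappa^1,\dots,\kappa^m$ according to $\mu^l\otimes\theta^m$, and let $y_{l+1}$ be an $s$-clone of $x_a$.

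Let $z=(z_1,\dots,z_N)$ be the old variables whose color is not $a$, and let $b_1,\dots,b_N$ be their colors. Note that $z$ has law $\mu^N$ and is independent of $(x_a,\kappa^a,y_{l+1})$. Let $D_s$ be the event that
\[\tau(x_a,y_{l+1},z_i)=\sigma(a,b_i)\qquad\text{for all }i\le N,\]
and let $h(x_a,z)$ be the conditional probability of $G_l$ given $(x_a,z)$. The events $G_l$ and $D_s$ are conditionally independent given $(x_a,z)$. By Claim~\ref{cla:weak},
\[\Prb(G_l\cap D_s)=\E\big[h(x_a,z)1_{D_s}\big]\to\E\Big[h(x_a,z)\prod_{i=1}^N\kappa^a_{\sigma(a,b_i)}(z_i)\Big].\]
Almost everywhere on $G_l$ we have $h>0$, and on $G_l$ the product is positive by (ii). So the limit is positive.

Consider the statements ``$(p_1,p_2,p_3)\in A$'', where $p_1,p_2,p_3$ are different old variables including $x_a$, and the statements ``$\kappa^b_{\sigma(b,a)}(x_a)>0$'' for $b\ne a$. Let $D_s'$ be the event that none of them changes its truth value when $x_a$ is replaced by $y_{l+1}$. In each statement the other arguments are independent of $(x_a,y_{l+1})$, so $\Prb(D_s')\to1$ by \eqref{eq:cont}. We can therefore fix $s$ with $\Prb(G_l\cap D_s\cap D_s')>0$.

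On this event the extended tuple lies in $G_{l+1}$. Indeed, (ii) for $y_{l+1}$ follows from (ii) for $x_a$ and from $D_s'$. For (i), take a triple as in (i) which contains $y_{l+1}$.
\begin{itemize}
\item Suppose that it does not contain $x_a$. All other variables of color $a$ precede both $y_{l+1}$ and $x_a$. So replacing $y_{l+1}$ by $x_a$ gives a triple of old variables to which (i) applies. By $D_s'$, the original triple is in $A$ too.
\item Suppose that it contains $x_a$. As $(a,a,a)\notin\ca$, the third variable is some $z_i$. Since $y_{l+1}$ precedes $x_a$, the triple is one of the three recorded by $\tau(x_a,y_{l+1},z_i)$. Its triple of colors is admissible, so the corresponding coordinate of $\sigma(a,b_i)$ is $1$. By $D_s$, the triple is in $A$.
\end{itemize}
The law of the extended tuple is absolutely continuous with respect to $\mu^{l+1}\otimes\theta^m$. Hence $G_{l+1}$ has positive measure.
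\end{proof}

For an edge $u\prec v\prec w$ of $F$, the pairs $uv,uw,vw$ are in lexicographic order and their triple of colors is admissible. So (i) applies to the three corresponding variables $y_i$. Claim~\ref{cla:clone} with $l=L$ now gives $p_\prec(F,1_A)>0$. This contradicts the assumption that $(\Omega,\mu,A)$ is $F$-free, and completes the proofs of Lemma~\ref{lem:finite} and Theorem~\ref{thm:palette}.
\end{proof}

\section{Concluding remarks}

With Theorem~\ref{thm:palette}, the doubling argument behind \eqref{eq:rrs} can be started from any clique, a possibility anticipated in~\cite{BPRRS}.

\begin{corollary}\label{cor:double}
For every $t\ge3$ we have $\pc(K_{2t}^{(3)})\le 1/\big(2-\pc(K_t^{(3)})\big)$. In particular, $\pc(K_9^{(3)})\le\pc(K_{10}^{(3)})\le3/5$.
\end{corollary}

\begin{proof}
Let $\alpha=\pc(K_t^{(3)})$, and let $\cp=(\cc,\ca)$ have codegree $d>1/(2-\alpha)$. Fix a color $c$. Each of the sets $\{z:(z,c,c)\in\ca\}$ and $\{z:(c,c,z)\in\ca\}$ has at least $d|\cc|$ elements, so it induces a palette of codegree at least $1-(1-d)/d>\alpha$. Hence $K_t^{(3)}$ admits both induced palettes. Use the first on the first $t$ vertices, the second on the last $t$ vertices, and the color $c$ in between. This shows that $K_{2t}^{(3)}$ admits $\cp$, and Theorem~\ref{thm:palette} gives the inequality. The last statement follows from $\pc(K_5^{(3)})=1/3$~\cite{BPRRS}.
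\end{proof}

We have not determined the leading constant in Theorem~\ref{thm:main}, and it is tied to the unknown exponent in the Ramsey problem. If $R_k(3)=k^{(\rho+o(1))k}$, then the proof in Section~2 gives the constants $\rho/4$ and $\rho$ in place of $1/12$ and $1$. It would be interesting to know whether forbidding monochromatic triangles is asymptotically optimal, that is, whether $1-\pc(K_t^{(3)})=(1+o(1))/q$ for the largest $q$ with $R_q(3)\le t$.

\begin{thebibliography}{99}

\bibitem{ABST20} N.~Alon, O.~Ben-Eliezer, C.~Shangguan and I.~Tamo. The hat guessing number of graphs. \emph{J. Combin. Theory Ser. B}, 144:119--149, 2020.

\bibitem{AusT10} T.~Austin and T.~Tao. Testability and repair of hereditary hypergraph properties. \emph{Random Structures Algorithms}, 36:373--463, 2010.

\bibitem{BPRRS} S.~Berger, S.~Piga, C.~Reiher, V.~R\"odl and M.~Schacht. Tur\'an density of cliques of order five in $3$-uniform hypergraphs with quasirandom links. arXiv:2206.07354.

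\bibitem{Buc26} M.~Buci\'c. The uniform Tur\'an density of the tetrahedron. arXiv:2609.11802.

\bibitem{ErdS82} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica}, 2:289--295, 1982.

\bibitem{FriK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem{GleKV16} R.~Glebov, D.~Kr\'al' and J.~Volec. A problem of Erd\H{o}s and S\'os on $3$-graphs. \emph{Israel J. Math.}, 211:349--366, 2016.

\bibitem{GreG55} R.~E. Greenwood and A.~M. Gleason. Combinatorial relations and chromatic graphs. \emph{Canad. J. Math.}, 7:1--7, 1955.

\bibitem{Kal05} O.~Kallenberg. \emph{Probabilistic Symmetries and Invariance Principles}. Springer, 2005.

\bibitem{KKLLSW26} B.~Kielak, D.~Kr\'al', A.~Lamaison, H.~Liu, X.~Shu and Z.~Wu. Solution of uniform Tur\'an's Tetrahedron Problem. arXiv:2609.08336.

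\bibitem{Lam24} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv preprint, 2024.

\bibitem{LamW24} A.~Lamaison and Z.~Wu. The uniform Tur\'an density of large stars. arXiv preprint, 2024.

\bibitem{LinMZ26} H.~Lin, J.~Ma and W.~Zhou. Vanishing uniform Tur\'an densities: characterization and jumps. arXiv:2610.28574.

\bibitem{OAI26} OpenAI. \emph{Ten Advances in Mathematics and Theoretical Computer Science}, chapter on multicolor Ramsey numbers. Preprint, 2026.

\bibitem{Rei20} C.~Reiher. Extremal problems in uniformly dense hypergraphs. \emph{European J. Combin.}, 88:103117, 2020.

\bibitem{ReiRS18a} C.~Reiher, V.~R\"odl and M.~Schacht. On a Tur\'an problem in weakly quasirandom $3$-uniform hypergraphs. \emph{J. Eur. Math. Soc.}, 20:1139--1159, 2018.

\bibitem{ReiRS18b} C.~Reiher, V.~R\"odl and M.~Schacht. Some remarks on $\pi_\Lambda$. In \emph{Connections in Discrete Mathematics}, pages 214--239. Cambridge University Press, 2018.

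\bibitem{Rod86} V.~R\"odl. On universality of graphs with uniformly distributed edges. \emph{Discrete Math.}, 59:125--134, 1986.

\end{thebibliography}

\end{document}
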